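\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $H$ be the Hamiltonian of three particles in $\R^n$, $n\geq3$, with Schwartz pair potentials, and let $W_\pm$ be the wave operators of the channel in which all three particles are free. We consider the multichannel case, where some pair has a bound state and interacts with the third particle. We show that $W_\pm$ are bounded on $L^p$ for $1<p\leq2$ if zero energy is regular, and that they are never bounded for $p>2$. The loss is carried entirely by the bound pairs: once these components are removed, the rest is bounded for all $1<p<\infty$.
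\end{abstract}

\title[$L^p$ boundedness of three-body wave operators]{\textit{On the $L^p$ boundedness of wave operators for three-body Schr\"odinger operators with bound pairs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider three particles in $\R^n$, $n\geq3$, with masses $m_j>0$. Their configuration space is $X=\{x\in\R^{3n}:\sum m_jx_j=0\}$, with the inner product $\sum m_jx_j\cdot y_j$. For a pair $a=(jk)$ let $X_a=\{x\in X:x_j=x_k\}$ and $X^a=X_a^\perp$, and write $x=x^a+x_a$. Both subspaces have dimension $n$, and $x^a$ is identified with a multiple of $x_j-x_k$. Let
$$
H_0=-\tfrac12\Delta,\qquad H=H_0+V,\qquad V(x)=\sum_aV_a(x^a),
$$
where the $V_a$ are real-valued Schwartz functions. The wave operators of the free channel,
$$
W_\pm f=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}f,
$$
are isometries on $L^2(X)$ and satisfy $e^{-itH}W_\pm=W_\pm e^{-itH_0}$.

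Split $H_0=H_0^a+H_{0,a}$ according to $X=X^a\oplus X_a$, and let $h_a=H_0^a+V_a$ on $L^2(X^a)$. Each $h_a$ has finitely many negative eigenvalues. We list these, for all pairs and with multiplicity, as $E_\alpha$, and write $a(\alpha)$ for the corresponding pair. The eigenfunctions $\varphi_\alpha$ are Schwartz functions, chosen real and orthonormal for each pair. Put
$$
J_\alpha g=\varphi_\alpha\otimes g,\qquad L_\alpha=H_{0,a(\alpha)}+E_\alpha,\qquad
W_\alpha^\pm g=\lim_{t\to\pm\infty}e^{itH}J_\alpha e^{-itL_\alpha}g .
$$
Thus every $\alpha$ gives a further scattering channel, with a bound pair and one free particle. The $L^2$ theory of these operators is classical, see \cite{Fad,GM,SS}.

The $L^p$ theory of wave operators has been developed for two particles. Yajima \cite{Yaj95} proved boundedness for $1\leq p\leq\infty$ when $n\geq3$ and zero is regular, see also \cite{BS}. In the plane, Erdo\u{g}an, Goldberg and Green \cite{EGG} obtained the range $1<p<\infty$ in the presence of an s-wave resonance or an eigenvalue, and Yajima \cite{Yaj22} showed that a p-wave resonance reduces it to $1<p\leq2$. The remaining endpoint questions were recently treated by Cheng, Miao and Yao \cite{CMY1,CMY2}. Modified wave operators are studied in \cite{HT}.

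For more than two particles there are smoothing and Strichartz estimates when the potentials are small, due to Iorio and O'Carroll \cite{IO} and Hong \cite{Hong}. Smallness excludes bound pairs, and we know of no result on the $L^p$ boundedness of $W_\pm$ for a three-body system with several channels. There are two obstacles. The potential does not decay along the subspaces $X_a$. In addition, each bound pair produces a singularity of the Birman--Schwinger inverse at every energy above $E_\alpha$, and not merely at a threshold.

We say that zero is regular for $h_a$ if $h_a\psi=0$ has no nontrivial solution that vanishes at infinity. We say that zero is regular for $H$ if, for some $s$, the operator $\la x\ra^{-s}(H-z)^{-1}\la x\ra^{-s}$ stays bounded on $L^2$ as $z\to0$ with $\Im z>0$. These conditions are compatible with any number of bound states, see Remark~\ref{rmk:example}.

\begin{theorem}\label{thm:main}
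Assume that $h_a$ has a negative eigenvalue for some pair $a$, and that $V_b\neq0$ for some $b\neq a$.
\begin{enumerate}[i)]
\item If zero is regular for $H$ and for the three pair Hamiltonians, then $W_\pm$ extend to bounded operators on $L^p(X)$ for $1<p\leq2$. More precisely,
\begin{equation}\label{eq:structure}
W_\pm=\Omega_\pm+\sum_\alpha J_\alpha Z_\alpha^\pm,
\end{equation}
where $\Omega_\pm$ are bounded on $L^p(X)$ for all $1<p<\infty$, and $Z^\pm_\alpha:L^p(X)\to L^p(X_{a(\alpha)})$ are bounded for $1<p\leq2$.

Without the assumption on $H$, the same holds for $W_\pm\widetilde\chi(H_0)$, where $\widetilde\chi$ is smooth, vanishes near zero and equals one near infinity.

\item With no assumption at zero energy, $W_\pm$ are unbounded on $L^p(X)$ for every $2<p\leq\infty$.
\end{enumerate}
\end{theorem}

The potentials may have any size and sign. In the two-body results for short-range potentials quoted above, an interval of exponents is lost only for exceptional potentials. Here it is always lost, because three free particles can always recombine into a bound pair and a free particle. Nevertheless, \eqref{eq:structure} shows that the rest of a scattering state disperses at the full free rate. For $2\leq q<\infty$,
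$$
\Big\|e^{-itH}W_\pm f-\sum_\alpha\varphi_\alpha\otimes Z_\alpha^\pm e^{-itH_0}f\Big\|_q\les|t|^{-2n(\frac12-\frac1q)}\|f\|_{q'}.
$$

Two steps of our proof resemble the method of \cite{EGG}. There the worst term in the symmetric resolvent identity is cancelled by orthogonality, and the distances in the resolvent kernels are traded for free radial parameters. What remains are admissible kernels concentrated on thin annuli. Both steps have counterparts here. The orthonormality of the $\varphi_\alpha$ cancels the one coupling between channels that is not localized in space. A Fourier transform in the variable $1/t$ supplies the radial parameter. We keep this parameter as an independent variable, which allows us to compose collisions of different pairs.

Several ideas are borrowed. The separation of the bound state poles goes back to \cite{Fad,GM}. Damping bound states by an imaginary multiple of their projection, and inverting in a convolution algebra, are devices of Beceanu \cite{Bec}. The operators $e^{itH_0}Ve^{-itH_0}$ were used for $L^p$ estimates in \cite{JSS,SW}, and Section~\ref{sec:smooth} is an $L^p$ version of Kato's smoothness theory \cite{Kato}. Section~\ref{sec:inv} is in the spirit of \cite{Hul,Shn}. Part ii) uses the high velocity method of Enss and Weder \cite{EW}.

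Since $W_+f=\overline{W_-\bar f}$, it is enough to prove each part for one sign. We write $D=-i\nabla$, and $\|\cdot\|$ for $L^2$ norms and the corresponding operator norms.

In Section~\ref{sec:res} we separate the bound pairs and derive a formula for $W_-$. The outer factors of this formula are estimated in Section~\ref{sec:smooth}, and the middle factor in Section~\ref{sec:inv}. In Section~\ref{sec:break} we show that a bound pair can always be broken up. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pf}. The proofs of four technical lemmas are collected in Section~\ref{sec:ests}.

\section{Resolvent Identities}\label{sec:res}

In Sections~\ref{sec:res}--\ref{sec:inv} we assume that zero is regular for each $h_a$. Let $Jg=\sum J_\alpha g_\alpha$ and $L=\bigoplus L_\alpha$. Put $P_\alpha=J_\alpha J_\alpha^*$, $P_a=\sum_{a(\alpha)=a}P_\alpha$ and $P=JJ^*=\sum P_a$. We use two known resolvent bounds. For $s$ large,
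\begin{equation}\label{eq:2body}
\sup_{\Im\zeta>0}\big\|\la x^a\ra^{-s}(h_a-\zeta)^{-1}(1-P_a)\la x^a\ra^{-s}\big\|<\infty,
\end{equation}
see \cite{Ag,JK,Jen}. Also, for every $\lambda>0$,
\begin{equation}\label{eq:LAP}
\limsup_{z\to\lambda,\ \Im z>0}\big\|\la x\ra^{-1}(H-z)^{-1}\la x\ra^{-1}\big\|<\infty .
\end{equation}
This holds away from eigenvalues and thresholds by \cite{PSS}, and none of these is positive by \cite{FH}.

Let $\cV_a=V-V_a$. The eigenvalue equations and orthonormality give
$$
G:=HJ-JL=(\cV_{a(\alpha)}J_\alpha)_\alpha,\qquad J^*J=1+\Xi .
$$
The nonzero entries of $\Xi$ are the $J_{\alpha'}^*J_\alpha$ with $a(\alpha')\neq a(\alpha)$. They have Schwartz kernels, since both $(x^a,x^b)$ and $(x_a,x_b)$ are linear coordinates on $X$ when $a\ne b$.

We append a damped equation to the Schr\"odinger equation:
\begin{equation}\label{eq:triang}
i\partial_tu=Hu,\qquad i\partial_tc=(L-iJ^*J)c+iJ^*u .
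\end{equation}
Take $u_0=u-Jc$ and $g=c+J^*u_0$ as new unknowns, so that
\begin{equation}\label{eq:change}
u=(1-P)u_0+Jg,\qquad c=g-J^*u_0 .
\end{equation}
Then $i\partial_tu_0=(H-iP)u_0+Gc$ and $i\partial_tc=Lc+iJ^*u_0$. Using $J^*H=LJ^*+G^*$, we find
$$
i\partial_tg=Lg+G^*u_0+i(1-J^*J)J^*u_0+J^*Gc .
$$
The term $iJ^*u_0$, which has no decay in $x_a$, is cancelled up to $\Xi$. Thus $(u_0,g)$ evolves under
$$
\bH=\begin{pmatrix}H-iP&0\\0&L\end{pmatrix}+Q,\qquad
Q=\begin{pmatrix}-GJ^*&G\\ G^*-i\Xi J^*-J^*GJ^*&J^*G\end{pmatrix}.
$$

\begin{defin}
Let $Y$ be one of the $X^a$ or $X$ itself, and let $x^Y$ be the projection of $x$ onto $Y$. An operator is local of type $Y$ if it is a finite sum of operators
$$
Af(x)=\int_Z\sigma(x^Y,y)f(x-y)\,dy,
$$
where $Z\subset Y$ is a subspace and $\sigma$ is smooth. When $Z=\{0\}$ this means multiplication by $\sigma$. We let $[A]_k$ be the sum, over these terms, of $\sup_{|\gamma|\leq k}\|\la x^Y\ra^k\la y\ra^k\partial^\gamma\sigma\|_\infty$. We fix $N=2n+3$ and require $[A]_{N+1}<\infty$.
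\end{defin}

Let $\iota(u_0,g)=(u_0,(J_\alpha g_\alpha)_\alpha)$, an isometry into a finite sum of copies of $L^2(X)$. The entries of $\iota Q\iota^*$ are linear combinations of
$$
V_bP_\alpha,\quad P_\alpha V_b,\quad P_{\alpha'}V_bP_\alpha\quad(b\neq a(\alpha)),\qquad P_{\alpha'}P_\alpha\quad(a(\alpha')\neq a(\alpha)).
$$
Each is local of type $X$ with a Schwartz symbol, where $Z=X^{a(\alpha)}$ or $Z=X$.

Let $\beta>N$ be a large integer, to be chosen in Section~\ref{sec:inv}. We call $w_a=\la x^a\ra^{-\beta}$ and $\rho=\la x\ra^{-\beta}$ the weights, and define
\begin{gather*}
v(u_0,g)=\big((w_au_0)_a,\ \rho\,\iota(u_0,g)\big),\\
U=\bigoplus_aU_a\oplus\rho^{-1}\iota Q\iota^*\rho^{-1},\qquad U_a=w_a^{-1}(V_a-iP_a)w_a^{-1}.
\end{gather*}
The components of $v$ are indexed by the four weights and by the channels $\alpha$. The entries of $U$ are local with Schwartz symbols, and $\bH=\bH_0+v^*Uv$ with $\bH_0=H_0\oplus L$. Let
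$$
M(z)=1+v(\bH_0-z)^{-1}v^*U=1+i\int_0^\infty e^{ihz}\,ve^{-ih\bH_0}v^*U\,dh .
$$
We write $R_0(z)=(H_0-z)^{-1}$. The next lemma is essentially contained in \cite{IO,GM}, and a short proof is given in Section~\ref{sec:ests}.

\begin{lemma}\label{lem:free}
We have $\|ve^{-ih\bH_0}v^*\|\les\la h\ra^{-n/2}$. Hence $v(\bH_0-z)^{-1}v^*$ is bounded and norm continuous on $\Im z\geq0$. Its entries, other than the $w_aR_0(z)w_a$, are compact and tend to zero as $z\to\pm\infty$ along the real axis.
\end{lemma}

\begin{lemma}\label{lem:Minv}
For $\Im z\geq0$ we have $M=M_0+M_1$, where both terms are norm continuous, $M_0^{-1}$ is uniformly bounded, $M_1$ is compact, and $M_1(\lambda)\to0$ as $\lambda\to\pm\infty$. The operator $M(\lambda)$ is invertible for $\lambda>0$. It is also invertible for $\lambda=0$ if zero is regular for $H$.
\end{lemma}

\begin{proof}
Let $M_0=\bigoplus_a(1+w_aR_0w_aU_a)\oplus1$. For $\Im z>0$,
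$$
(1+w_aR_0(z)w_aU_a)^{-1}=1-w_a(h_a-iP_a+H_{0,a}-z)^{-1}w_aU_a .
$$
After a Fourier transform in $x_a$ this is uniformly bounded, by \eqref{eq:2body} and because the eigenvalues have been moved to $E_\alpha-i$. The first claim now follows from Lemma~\ref{lem:free}.

Next, for $\Im z\geq0$ the operator $L-iJ^*J-z=(L-i-z)-i\Xi$ is Fredholm of index zero. If $c$ is in its kernel, then pairing with $c$ and taking imaginary parts gives $Jc=0$. Hence $Lc=zc$, and so $c=0$. The inverse $R_1(z)$ therefore exists and is continuous on $\Im z\geq0$. Since $\Xi$ maps $L^2$ into the Schwartz space, the resolvent identity shows that $R_1(z)^*$ preserves the Schwartz space, locally uniformly in $z$.

For $\Im z>0$, the resolvent of the triangular system \eqref{eq:triang} has entries $(H-z)^{-1}$, $R_1(z)$ and $-iR_1(z)J^*(H-z)^{-1}$. By \eqref{eq:LAP}, or by regularity if $\lambda=0$, its matrix elements between Schwartz functions stay bounded as $z\to\lambda$. By \eqref{eq:change} the same is true of $(\bH-z)^{-1}$, and hence of
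$$
M(z)^{-1}=1-v(\bH-z)^{-1}v^*U .
$$
Let $\Theta$ be the orthogonal projection onto the span of finitely many Hermite functions in each component. If its rank is large, then $M_1(\lambda)(1-\Theta)$ and $M_1(\lambda)^*(1-\Theta)$ are small. So for $z$ near $\lambda$,
\begin{equation}\label{eq:apriori}
\|F\|\les\|M(z)F\|+\|\Theta F\|,\qquad\|F\|\les\|M(z)^*F\|+\|\Theta F\| .
\end{equation}
It follows that $\|M^{-1}\|\les1+\|\Theta M^{-1}\|\les1+\|\Theta M^{-1}\Theta\|\les1$ as $z\to\lambda$. By continuity $M(\lambda)$ is invertible.
\end{proof}

From now on $\lambda_0=0$ if zero is regular for $H$. Otherwise $\lambda_0$ is any positive number. Then $M(\lambda)^{-1}$ is uniformly bounded for $\lambda\geq\lambda_0$. We write $\widehat F(\lambda)=\int e^{it\lambda}F(t)\,dt$.

\begin{lemma}\label{lem:rep}
Let $f=1_{[\lambda_0,\infty)}(H_0)f\in L^2(X)$. Put $F_0(t)=v(e^{-itH_0}f,0)$, define $F$ by $\widehat F=M^{-1}\widehat F_0$, and let
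\begin{equation}\label{eq:duhamel}
(u_0,g)(t)=(e^{-itH_0}f,0)-i\int_{-\infty}^te^{-i(t-s)\bH_0}v^*UF(s)\,ds .
\end{equation}
Then $W_-f=(1-P)u_0(0)+Jg(0)$. Moreover, $(u_0,g)$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free} and a $TT^*$ argument, $ve^{-it\bH_0}$ is bounded from $L^2$ to $L^2_tL^2_x$. Thus $F_0\in L^2_tL^2_x$. Since $\widehat F_0$ is supported in $[\lambda_0,\infty)$, we also have $F\in L^2_tL^2_x$. The integral in \eqref{eq:duhamel} therefore converges, and it tends to zero as $t\to-\infty$.

The equation $M\widehat F=\widehat F_0$ says that $v(u_0,g)=F$. Hence $(u_0,g)$ evolves under $\bH$, and the functions $u,c$ in \eqref{eq:change} solve \eqref{eq:triang}. Since $J^*e^{-itH_0}f\to0$, we have $u(t)-e^{-itH_0}f\to0$ and $c(t)\to0$ as $t\to-\infty$. Thus $u(0)=W_-f$. These conditions also determine $c$, because $L-iJ^*J$ generates a contraction semigroup.
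\end{proof}

\section{Smoothing estimates in $L^p$}\label{sec:smooth}

In this section we introduce the spaces in which \eqref{eq:duhamel} is estimated. Let $\mathbb D=\{\pm2^j:j\in\mathbb Z\}$. Choose a real $\psi\in C_c^\infty((\frac12,2))$ so that the functions $\psi_R(t)=\psi(t/R)$ satisfy $\sum_{R\in\mathbb D}\psi_R^2=1$ for $t\neq0$. Define
$$
\Phi F(R,r,x)=\frac1{\sqrt{2\pi}}\int e^{ir/t}\,\frac Rt\,\psi_R(t)F(t,x)\,dt,\qquad(R,r,x)\in\mathbb D\times\R\times X .
$$
Let $\cL^p$ be the $L^p$ space of the measure $\sum_RR^{-2}\,dr\,dx$. By Plancherel's theorem in $\tau=1/t$, the map $\Phi$ is an isometry from $L^2(\R\times X)$ into $\cL^2$.

For a bounded operator $K$ on $L^2(\R\times X)$, or a matrix of such operators, put
$$
\tn K_p=\|\Phi K\Phi^*\|_{\cL^p\to\cL^p}.
$$
Since $\Phi^*\Phi=1$, these norms are submultiplicative. They satisfy $\tn K_2=\|K\|$ and $\tn{K^*}_p=\tn K_{p'}$, and the Riesz--Thorin theorem applies to them. For an operator $A$ on $L^2(X)$ we write
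$$
A(t)=e^{itH_0}Ae^{-itH_0},\qquad(\Gamma_Af)(t)=A(t)f .
$$
The following lemma, proved in Section~\ref{sec:ests}, contains the estimates on annuli.

\begin{lemma}\label{lem:smooth}
Let $1<p<\infty$ and let $A$ be local. Then
$$
\|\Phi\Gamma_A\|_{L^p\to\cL^p}+\|\Gamma_A^*\Phi^*\|_{\cL^p\to L^p}+\tn{A(t)}_p\les_p[A]_N .
$$
Multiplication by $1$, by $1_{t<0}$, or by $e^{ir/t}\psi_R(t)^2$ has norm $\tn\cdot_p\les1$, uniformly in $r$ and $R$.
\end{lemma}

For a channel with a bound pair, the analogue of $\Gamma_A$ is
$$
(\Gamma_\alpha g)(t)=e^{itH_0}\rho J_\alpha e^{-itL_\alpha}g .
$$
This operator is the only source of the restriction $p\leq2$.

\begin{prop}\label{prop:channel}
The operator $\Gamma_\alpha^*\Phi^*$ is bounded from $\cL^p$ to $L^p(X_{a(\alpha)})$ for $1<p\leq2$.
\end{prop}

\begin{proof}
Let $a=a(\alpha)$. We have $\Gamma_\alpha g(t)=e^{-itE_\alpha}\rho(t)\big[e^{itH_0^a}\varphi_\alpha\otimes g\big]$. The operator $\rho(t)$ is uniformly bounded on $L^\infty$, see \eqref{eq:kernel} below, and $\|e^{itH_0^a}\varphi_\alpha\|_\infty\les\la t\ra^{-n/2}$. Hence
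$$
\|\Phi\Gamma_\alpha g\|_{\cL^\infty}\les\int\la t\ra^{-n/2}\,dt\ \|g\|_\infty\les\|g\|_\infty .
$$
The corresponding $L^2$ bound follows from Lemma~\ref{lem:free} by $TT^*$. We conclude by interpolation and duality.
\end{proof}

\section{The inverse of $M$}\label{sec:inv}

To a bounded operator-valued function $m(\lambda)$ we associate the operator
$$
\operatorname{Op}(m)=e^{itH_0}\,m(i\partial_t)\,e^{-itH_0}
$$
on $L^2(\R\times X)$. This map respects products and adjoints. Fix $p_0\in(1,2)$. The aim of this section is the following.

\begin{prop}\label{prop:inverse}
If $\beta$ is large enough in terms of $p_0$, there is a bounded function $m$ such that $m(\lambda)=M(\lambda)^{-1}$ for $\lambda\geq\lambda_0$, and $\tn{\operatorname{Op}(m)}_p<\infty$ for $p_0<p<p_0'$.
\end{prop}

We approximate by operators that have finite range in time and almost commute with
$$
\cD=t^2\partial_t-\tfrac i2|x|^2 .
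$$

\begin{defin}
Let $\Lambda\geq2$, and let $Y$ be one of the $X^a$ or $X$. An operator $K$ is a $\Lambda$-block of type $Y$ if it acts only in the variables $(t,x^Y)$, and both $K$ and $t^{-1}[\cD,K]$ have kernels $k(t,x;s,y)$, $x,y\in Y$, that are bounded by $\Lambda|t|^{-\dim Y}$ and supported where
$$
|t|,|s|\geq\Lambda^{-1},\qquad|t-s|\leq\Lambda,\qquad|x-y|\leq\Lambda|t| .
$$
\end{defin}

On this set $|t/s|^{\pm1}\leq2\Lambda^2$. Since $\cD^*=-\cD-2t$, the adjoint of a $\Lambda$-block is a $\Lambda^C$-block. Since $X=X^a+X^b$ is a direct sum for $a\neq b$, the product of $\Lambda$-blocks of types $Y$ and $Y'$ is a $\Lambda^C$-block of type $Y+Y'$.

\begin{defin}
An operator $K$ with $\tn K_p<\infty$ for $p_0\leq p\leq p_0'$ is tame if there are a constant matrix $K_0$ and $C,\gamma>0$ with the following property. For every $S\geq2$ there are $S^C$-blocks $K_{S,Y}$ of type $Y$, with $\|K_{S,Y}\|\leq C$, such that $K_S=K_0+\sum_YK_{S,Y}$ satisfies
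$$
\tn{K-K_S}_p\leq CS^{-\gamma},\qquad p_0\leq p\leq p_0' .
$$
\end{defin}

Sums, products and adjoints of tame operators are tame. We need two lemmas, whose proofs are deferred to Section~\ref{sec:ests}.

\begin{lemma}\label{lem:tame}
There is a constant $C_0=C_0(p_0)$ with the following property. Let $w$ be a weight, and let $A_h$, $h\neq0$, be a smooth family of local operators of a fixed type. Suppose that
$$
[(h\partial_h)^jA_h]_{N+1}\les\la h\ra^\mu\quad(0\le j\leq3),\qquad\|A_he^{-ihH_0}w\|\les\la h\ra^{-1-\kappa},
$$
where $\mu\geq0$ and $\kappa>C_0\mu$. Let $k(\lambda)=\int e^{ih\lambda}A_he^{-ihH_0}w\,dh$, and let $A'$ be a local operator or the identity. Then $\operatorname{Op}(kA')$ is tame, with constant part zero.
\end{lemma}

\begin{lemma}\label{lem:powers}
Let $K=1+\sum_YK_Y$, where $K_Y$ is a $\Lambda$-block of type $Y$. Let $0<c\leq1$ satisfy $c\|K\|^2\leq1$ and $c\|1+K_{X^a}\|^2\leq1$ for all $a$. Then
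$$
\tn{(1-cK^*K)^k}_1\les(k\Lambda)^{C},\qquad k\geq1,
$$
where the constants depend only on $n$, the masses and the size of the matrices.
\end{lemma}

\begin{prop}\label{prop:wiener}
If $K$ is tame with $K_0=1$ and is invertible on $L^2$, then $\tn{K^{-1}}_p<\infty$ for $p_0<p<p_0'$.
\end{prop}

\begin{proof}
For large $S$ the operators $K_S$ are uniformly invertible on $L^2$. Fix a small $c$, independent of $S$, and let $B=1-cK_S^*K_S$. Then $\|B\|\leq1-\epsilon$ for a fixed $\epsilon>0$, and
$$
K_S^{-1}=c\sum_{k\geq0}B^kK_S^* .
$$
Since $B$ is self-adjoint, Lemma~\ref{lem:powers} and interpolation give $\tn{B^k}_p\les(kS)^{C_1}e^{-\epsilon'k}$ for $p_0\leq p\leq p_0'$, where $\epsilon'>0$ and we may take $C_1\geq\gamma$. Hence
\begin{equation}\label{eq:poly}
\tn{K_S^{-1}}_p\les S^{C_1},\qquad p_0\leq p\leq p_0' .
\end{equation}

Suppose that $\tn{K^{-1}}_q<\infty$ for some $q\in(p_0,2]$, as is the case for $q=2$. A Neumann series gives $\tn{K_S^{-1}}_q\les1$ for large $S$. Define $p$ by
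$$
\frac1p=\frac{1-\vartheta}q+\frac\vartheta{p_0},\qquad\vartheta=\frac\gamma{2C_1}.
$$
Interpolation with \eqref{eq:poly} yields $\tn{K_S^{-1}}_p\les S^{\gamma/2}$, so $\tn{K_S^{-1}(K-K_S)}_p\les S^{-\gamma/2}$. A second Neumann series shows that $\tn{K^{-1}}_p<\infty$. Since $\vartheta$ does not depend on $q$, iteration produces exponents that converge to $p_0$. Interpolation covers $(p_0,2]$, and the same argument for $K^*$ covers $[2,p_0')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Lemma~\ref{lem:tame} applies to each entry $w'R_0w$ of $v(\bH_0-\lambda-i0)^{-1}v^*$, with $A_h=i1_{h>0}w'$, $\mu=0$ and $\kappa=\frac12$.

The remaining entries are $\rho J_\alpha(L_\alpha-\lambda-i0)^{-1}J_\alpha^*\rho$, and we modify them at negative energies. Let $a=a(\alpha)$. Take $\chi_1\in C_c^\infty(X_a)$ equal to one near zero and supported in $|\xi|^2\leq|E_\alpha|/2$. Take $\chi\in C_c^\infty((-\infty,0))$ equal to one near $[E_\alpha,\frac34E_\alpha]$. Replace the symbol of the channel resolvent by
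\begin{gather*}
\frac{1-\chi(\lambda)\chi_1(\xi)}{\frac12|\xi|^2+E_\alpha-\lambda-i0}=\int e^{ih\lambda}k_h(\xi)\,dh,\\
k_h=i1_{h>0}\,e^{-ih(\frac12|\xi|^2+E_\alpha)}(1-\chi_1)+k_h' .
\end{gather*}
Here $k_h'$ corresponds to $\chi_1(\xi)(1-\chi(\lambda))/(\frac12|\xi|^2+E_\alpha-\lambda)$, which has no singularity. Thus $k'_h$ is smooth and compactly supported in $\xi$, smooth in $h$ up to $h=\pm0$, and rapidly decreasing in $h$ together with its derivatives.

The modified entry has the form required in Lemma~\ref{lem:tame}, with $w=\rho$ and
$$
A_h=\rho\,P_\alpha e^{ihH_0^a}\big[i1_{h>0}e^{-ihE_\alpha}(1-\chi_1(D_a))+k_h'(D_a)e^{ihH_{0,a}}\big].
$$
This is local of type $X$, and the first hypothesis of the lemma holds with $\mu$ depending only on $n$. Since $1-\chi_1$ vanishes near $\xi=0$, integration by parts in $\xi$ gives
$$
\big\|\la x_a\ra^{-\beta}k_h(D_a)\la x_a\ra^{-\beta}\big\|\les\la h\ra^{-\beta}.
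$$
So the second hypothesis holds with $\kappa=\beta-1$. We choose $\beta>C_0\mu+1$.

Let $\widetilde M$ be the result of making these replacements in $M$. Then $\operatorname{Op}(\widetilde M)$ is tame. The difference $\widetilde M-M$ is compact, norm continuous, and supported in a compact subset of $(-\infty,0)$. By Lemma~\ref{lem:Minv}, $\widetilde M$ is uniformly invertible outside a compact interval $I\subset(-\infty,\lambda_0)$. On $I$ it satisfies the first inequality in \eqref{eq:apriori}, provided that $\Theta$ has large rank. Take $0\leq\chi_2\in C_c^\infty((-\infty,\lambda_0))$ with $\chi_2=1$ on $I$. Then
$$
M_2=\widetilde M^*\widetilde M+\chi_2\Theta
$$
is uniformly invertible on the whole real line.

Write $\chi_2(\lambda)=\int e^{ih\lambda}\eta(h)\,dh$. Lemma~\ref{lem:tame} applies to $\chi_2\Theta$, with $A_h=\eta(h)\Theta\rho^{-1}e^{ihH_0}$, $w=\rho$ and $\mu=0$. Hence $\operatorname{Op}(M_2)$ is tame. By Proposition~\ref{prop:wiener}, $m=M_2^{-1}\widetilde M^*$ has the required properties.
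\end{proof}

\section{Break-up of a bound pair}\label{sec:break}

No assumption at zero energy is made in this section.

\begin{prop}\label{prop:break}
Let $a=a(\alpha)$, and suppose that $V_b\neq0$ for some $b\neq a$. Then $W_+^*W_\alpha^-\neq0$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the span of the eigenfunctions of $h_a$, which is finite dimensional. The two-body wave operator $\omega_+$ of the pair $(h_a,H_0^a)$ has range $\mathcal E^\perp$, see \cite{Ag}. Let $\phi=\omega_+\phi_0$, where the Fourier transform of $\phi_0$ lies in $C_c^\infty(X^a\setminus\{0\})$. Such $\phi$ are dense in $\mathcal E^\perp$.

Let $g,g'$ have Fourier transforms in $C_c^\infty(X_a)$. For a unit vector $\theta\in X_a$ and large $\nu$, put $g_\nu=e^{i\nu\theta\cdot x_a}g$ and $g'_\nu=e^{i\nu\theta\cdot x_a}g'$. Let $H_a=H_0+V_a$. By Cook's formula and Galilean invariance,
$$
\|W_+(\phi_0\otimes g_\nu')-\phi\otimes g_\nu'\|\leq\int_0^\infty\|\cV_a(x+t\nu\theta)e^{-itH_a}(\phi\otimes g')\|\,dt .
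$$
For each $t>0$ the integrand tends to zero as $\nu\to\infty$. It is also $O(\la t\ra^{-2})$, uniformly for large $\nu$. Indeed, up to errors of this size we may replace $e^{-itH_a}(\phi\otimes g')$ by $e^{-itH_0}(\phi_0\otimes g')$ and restrict to $|x|\leq C\la t\ra$. On that set $\cV_a(x+t\nu\theta)=O(\la t\ra^{-2})$, since $\theta^b\neq0$ for $b\ne a$. Hence the left side tends to zero. As $\|e^{-itH}-e^{-itH_a}\|\les|t|$, we obtain
\begin{equation}\label{eq:hv}
\big\|e^{-itH}W_+(\phi_0\otimes g'_\nu)-e^{-itH_a}(\phi\otimes g'_\nu)\big\|\to0
\end{equation}
when $t=s/\nu$ and $s$ is fixed. Moreover,
\begin{equation}\label{eq:dom}
\|\cV_a(x+t\nu\theta)(\varphi_\alpha\otimes e^{-itL_\alpha}g)\|\les\la t\nu\ra^{-2}.
\end{equation}
To see this, take $c$ small. Use the decay of the potentials where $|x|\leq c|t\nu|$, and use the decay of $\varphi_\alpha$ and non-stationary phase elsewhere.

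Suppose that $W_+^*W_\alpha^-=0$. We also have $W_+^*W_\alpha^+=0$, because $J_\alpha^*e^{-itH_0}\to0$ strongly. Therefore
\begin{align*}
0&=-i\nu\big\la(W_\alpha^+-W_\alpha^-)g_\nu,\ W_+(\phi_0\otimes g'_\nu)\big\ra\\
&=\nu\int_\R\big\la\cV_ae^{-itH_a}(\varphi_\alpha\otimes g_\nu),\ e^{-itH}W_+(\phi_0\otimes g'_\nu)\big\ra\,dt .
\end{align*}
Substitute $t=s/\nu$ and let $\nu\to\infty$. By \eqref{eq:hv}, \eqref{eq:dom} and dominated convergence,
$$
\int_\R\big\la\cV_a(x+s\theta)\,\varphi_\alpha\otimes g,\ \phi\otimes g'\big\ra\,ds=0 .
$$
It follows that $\varphi_\alpha\int_\R\cV_a(\cdot+x_a+s\theta)\,ds\in\mathcal E$ for all $x_a$ and $\theta$.

In Jacobi coordinates $\cV_a=Q_1(x_a+c_1x^a)+Q_2(x_a+c_2x^a)$, where $c_1>0>c_2$ and $Q_1,Q_2$ are rescalings of the other two potentials. Given $\xi\in\R^n$, choose $\theta\perp\xi$ and take the Fourier transform over $x_a\in\theta^\perp$. This gives
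$$
\varphi_\alpha(x^a)\Big(\widehat Q_1(\xi)e^{ic_1\xi\cdot x^a}+\widehat Q_2(\xi)e^{ic_2\xi\cdot x^a}\Big)\in\mathcal E,\qquad\xi\in\R^n,
$$
where $\widehat Q_j(\xi)=\int e^{-i\xi\cdot y}Q_j(y)\,dy$. The pair $(\widehat Q_1,\widehat Q_2)$ is nonzero on an open set. Choose a sequence $\xi_l$ in this set so that the frequencies $c_j\xi_l$ are all distinct. Exponentials with distinct frequencies are linearly independent on the open set where $\varphi_\alpha\neq0$. This contradicts $\dim\mathcal E<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Part i), use Lemma~\ref{lem:rep} to define $\Omega_-f=(1-P)u_0(0)$ and $Z_\alpha^-f=g_\alpha(0)$. These operators do not depend on $\beta$. Given $p\in(1,\infty)$, we may therefore choose $p_0$ with $p_0<p<p_0'$, and then choose $\beta$ as in Proposition~\ref{prop:inverse}.

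The components of $e^{itH_0}F_0$ are $\Gamma_wf$ for the four weights $w$, and zero for the channels. By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:inverse}, the function
$$
F_1=1_{t<0}\,e^{itH_0}UF=1_{t<0}\,U(t)\operatorname{Op}(m)\,e^{itH_0}F_0
$$
satisfies $\|\Phi F_1\|_{\cL^p}\les\|f\|_p$. At $t=0$, formula \eqref{eq:duhamel} reads
$$
u_0(0)=f-i\sum_w(\Gamma_w^*\Phi^*)\Phi F_{1,w},\qquad g_\alpha(0)=-i(\Gamma_\alpha^*\Phi^*)\Phi F_{1,\alpha}.
$$
Lemma~\ref{lem:smooth} gives $\|u_0(0)\|_p\les\|f\|_p$. If $p\leq2$, Proposition~\ref{prop:channel} gives $\|g_\alpha(0)\|_p\les\|f\|_p$. Since $P$ and $J_\alpha$ are bounded in every $L^p$ norm, this proves the claim when zero is regular for $H$. Otherwise choose $\lambda_0>0$ below the support of $\widetilde\chi$, and apply the argument to $\widetilde\chi(H_0)f$, whose $L^p$ norm is $O(\|f\|_p)$.

For Part ii), interpolation with $L^2$ allows us to assume $2<p<\infty$. Suppose that $W_+$ is bounded on $L^p$. For Schwartz functions $f$ and $g$,
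$$
\la W_\alpha^-g,W_+f\ra=\lim_{t\to-\infty}\la J_\alpha e^{-itL_\alpha}g,\ W_+e^{-itH_0}f\ra .
$$
Since $\dim X_a=n$ and $\dim X=2n$, for $|t|\geq1$ we have
$$
\|J_\alpha e^{-itL_\alpha}g\|_{p'}\les|t|^{n(\frac12-\frac1p)},\qquad\|W_+e^{-itH_0}f\|_p\les|t|^{-2n(\frac12-\frac1p)}.
$$
The limit is therefore zero, which contradicts Proposition~\ref{prop:break}.
\end{proof}

\begin{rmk}\label{rmk:example}
Let $V_a$ be any potential for which zero is regular for $h_a$. Then all the regularity hypotheses hold when the other two potentials are small enough. Indeed,
\begin{align*}
(H_a-z)^{-1}={}&R_0-R_0w_aU_a(1+w_aR_0w_aU_a)^{-1}w_aR_0\\
&+\sum_{a(\alpha)=a}J_\alpha\big[(L_\alpha-z)^{-1}-(L_\alpha-i-z)^{-1}\big]J_\alpha^* ,
\end{align*}
and $w_bJ_\alpha\la x_a\ra^\beta$ is bounded for $b\neq a$. By Lemmas~\ref{lem:free} and \ref{lem:Minv}, $w_b(H_a-z)^{-1}w_{b'}$ is uniformly bounded for $b,b'\neq a$. A Neumann series gives the same bound for $H$.
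\end{rmk}

\begin{rmk}
Under the hypothesis of Proposition~\ref{prop:break}, the operators $W_\alpha^\pm$ are unbounded from $L^p(X_a)$ to $L^p(X)$ for every $1\leq p<2$. Otherwise $\la W_\alpha^-e^{-itL_\alpha}g,e^{-itH_0}f\ra$ would be $O(t^{-n(\frac1p-\frac12)})$ as $t\to+\infty$, whereas its limit is $\la W_\alpha^-g,W_+f\ra$.
\end{rmk}

The argument does not decide the case $p=1$, where the dyadic sums in the proofs of Lemmas~\ref{lem:smooth} and \ref{lem:tame} diverge. Part i) also leaves open the case of a two-body resonance, where $M_0^{-1}$ is unbounded and the Efimov effect may occur. For four or more particles, Lemma~\ref{lem:free} fails for disjoint pairs.

\section{Integral estimates}\label{sec:ests}

It remains to prove Lemmas~\ref{lem:free}, \ref{lem:smooth}, \ref{lem:tame} and \ref{lem:powers}. We use the identities
$$
e^{itH_0}xe^{-itH_0}=x+tD=e^{-i|x|^2/2t}\,tD\,e^{i|x|^2/2t}.
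$$
If $A$ is multiplication by $\sigma(x^Y)$ and $d=\dim Y$, they show that $A(t)$ acts only in the variable $x^Y$, with kernel
\begin{equation}\label{eq:kernel}
e^{-i(|x|^2-|y|^2)/2t}\,|t|^{-d}\,\check\sigma\Big(\frac{x-y}t\Big),\qquad x,y\in Y .
\end{equation}
Here $\check\sigma$ is the inverse Fourier transform of $\sigma$.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Write $w_a^2=\int_{X^a}c(\xi)e^{i\xi\cdot x}\,d\xi$ with $c$ bounded. Conjugation by $e^{i\xi\cdot(x+hD)}$ sends $x$ to $x+h\xi$. Since the masses are finite, $|\xi^b|\approx|\xi|$ for $\xi\in X^a$ and every $b$. Hence
$$
\|w_ae^{-ihH_0}w_b\|^2=\|w_b\,w_a^2(h)\,w_b\|\les\int_{X^a}\sup_xw_b(x)w_b(x+h\xi)\,d\xi\les|h|^{-n}.
$$
As $\rho\leq w_a$, this covers all entries that involve $H_0$. The channel entries satisfy the same bound by the dispersive estimate on $X_a$.

For $\Im z>0$, $R_0(z)$ is convolution with an integrable function. If $a\neq b$, approximation of this function and of the two weights by test functions shows that $w_aR_0(z)w_b$ is compact. Compactness extends to the real axis by continuity.

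For large $|\lambda|$, truncate the time integral at $h=T$. The error is $O(T^{-1/2})$, and $R_0$ is replaced by a multiplier of size $O_T(\la\frac12|\xi|^2-\lambda\ra^{-1})$. This is $O_T(|\lambda|^{-1})$ on $|\xi|^2\leq|\lambda|$. The remaining region splits into a part where $|\xi^a|\gtrsim|\lambda|^{1/2}$ and a part where $|\xi^b|\gtrsim|\lambda|^{1/2}$. Let $k$ be the multiplier restricted to the first part. The integrals of $|\check w_a|$ over spheres in $X^a$ are uniformly bounded, so Cauchy--Schwarz in Fourier space gives
$$
\|w_ak(D)\|^2\les_T\sup_{\lambda'}\int_{\ell\gtrsim|\lambda|^{1/2}}\la\tfrac12\ell^2-\lambda'\ra^{-2}\,d\ell\les|\lambda|^{-1/2}.
$$
The second part is treated with $w_b$. Thus $w_aR_0w_b\to0$, and the entries with $\rho$ follow. The same arguments on $X_a$ apply to the channel entries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Translations in $x$ commute with $H_0$ and $\Phi$, and are isometries of $L^p$ and $\cL^p$. By Minkowski's inequality we may assume that $A$ is multiplication by $\sigma(x^Y)$, with $[A]_N=1$. We suppress the variables in $Y^\perp$. We have $3\leq d\leq2n$, and $|(z\cdot\nabla)^j\check\sigma(z)|\les\la z\ra^{-d-1}$ for $j\leq2$.

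Insert \eqref{eq:kernel} in the definition of $\Phi$, substitute $t=R/u$, and integrate by parts twice in $u$. The kernel of $\Phi\Gamma_A$ is then bounded by a multiple of
$$
k_R(r,x,y)=|R|^{1-d}\Big\la\frac{x-y}R\Big\ra^{-d-1}\Big\la\frac{r-\frac12|x|^2+\frac12|y|^2}R\Big\ra^{-2}.
$$
Clearly $R^{-2}\iint k_R\,dr\,dx\les1$. Let $\epsilon_R(y)=\min(|y|/|R|,|R|/|y|)$. We claim that
\begin{equation}\label{eq:annulus}
\int k_R(r,x,y)\,\epsilon_R(y)^{-1}\,dy\les1 .
\end{equation}
The integral of $\la(x-y)/R\ra^{-d-1}$ over the sphere $|y|=\ell$ is $O(\min(\ell,|R|)^{d-1})$. Since $d\geq3$,
$$
\ell^{-1}\min(\ell,|R|)^{d-1}\max(\ell/|R|,|R|/\ell)\leq|R|^{d-2}.
$$
The remaining integral, in the variable $\ell^2/2$, is $O(|R|)$. This proves \eqref{eq:annulus}. By H\"older's inequality,
$$
\|\Phi\Gamma_Af\|_{\cL^p}^p\les\sum_RR^{-2}\iiint k_R\,\epsilon_R^{p-1}|f(y)|^p\,dy\,dr\,dx\les\int\sum_R\epsilon_R^{p-1}|f|^p\,dy\les_p\|f\|_p^p .
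$$
The bound for $\Gamma_A^*\Phi^*$ follows by duality.

The kernel of $\Phi A(t)\Phi^*$ from $(R',r',y)$ to $(R,r,x)$ vanishes unless $R/R'\in\{\frac12,1,2\}$. The same integration by parts bounds it by $Ck_R(r-r',x,y)$. It is therefore admissible, that is, its integrals in either set of variables are uniformly bounded. Multiplication by $1$ or by $\psi_{R''}^2$ gives a kernel in $(R,r)$ of size $|R|\la(r-r')/R\ra^{-2}$, which is also admissible. Finally, $\Phi$ turns $e^{ir_0/t}$ into a translation in $r$, and $1_{t<0}$ into $1_{R<0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
The operator $K=\operatorname{Op}(k)$ is given by
$$
KF(t)=\int A_{t-s}(t)\,w(s)F(s)\,ds .
$$
For $T,R,R'\in\mathbb D$, define $K_{T,R,R'}$ by inserting $\psi_R^2(t)\psi_T^2(t-s)\psi_{R'}^2(s)$. We consider only the pieces that are not zero. We first show that
\begin{equation}\label{eq:piece}
\tn{K_{T,R,R'}}_q\les_q[w]_N\sup_{|h|\approx|T|,\ j\leq3}[(h\partial_h)^jA_h]_N\les\la T\ra^\mu,\qquad1<q<\infty .
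\end{equation}

If $|T|\geq|R|/16$, then also $|T|\gtrsim|R'|$, and we use the variables $u=R/t$, $u'=R'/s$. If $|T|<|R|/16$, we use
$$
u=\frac Rt,\qquad u'=\frac{R^2}T\Big(\frac1s-\frac1t\Big)=\frac{\eta u^2}{1-\eta uT/R},\qquad\text{where }\eta=\frac{t-s}T .
$$
Here $(u,\eta)\mapsto(u,u')$ is a diffeomorphism on $[\frac14,4]\times[\frac12,2]$ with uniform bounds. In both cases $\psi_T^2(t-s)A_{t-s}$ agrees, on the support of $\psi_R(t)\psi_{R'}(s)$, with a function of $(u,u')$ that is supported in a fixed compact set. Its $C^3$ norm is controlled by the supremum in \eqref{eq:piece}.

The variables $u,u'$ are linear in $(1/t,1/s)$. Fourier inversion therefore gives
$$
K_{T,R,R'}=\iint\psi_R^2e^{ir/t}\,\Gamma_{A^{r,r'}}\Gamma_w^*\,e^{ir'/t}\psi_{R'}^2\,dr\,dr',
$$
where the $A^{r,r'}$ are local and $\iint[A^{r,r'}]_N\,dr\,dr'$ is controlled by the same supremum. Now \eqref{eq:piece} follows from Lemma~\ref{lem:smooth}.

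Let $\delta=\min(1,|T|,|R|,|R'|)$. Schur's test in the time variables gives
$$
\|K_{T,R,R'}\|\les\la T\ra^{-1-\kappa}\min(|T|,|R|)^{\frac12}\min(|T|,|R'|)^{\frac12}\les\la T\ra^{-\kappa}\delta^{\frac12}.
$$
Interpolate with \eqref{eq:piece} for $q=(1+p_0)/2$ and for its conjugate. If $C_0$ is large enough, there is $\gamma>0$ such that
\begin{equation}\label{eq:gain}
\tn{K_{T,R,R'}}_p\les(\delta/\la T\ra)^{2\gamma},\qquad p_0\leq p\leq p_0' .
\end{equation}

Group together the pieces with the same values of $T$, $\delta$ and $R/R'$. The operator $\Phi K_{T,R,R'}\Phi^*$ only connects indices comparable to $R'$ with indices comparable to $R$. Hence any sum of pieces within one group still satisfies \eqref{eq:piece} and \eqref{eq:gain}. For a nonzero piece we have $|R/R'|^{\pm1}\les\la T\ra/\delta$. So there are $O((1+j)^3)$ groups with $\la T\ra/\delta\leq2^j$. It follows that $\tn K_p<\infty$. Moreover, keeping only the pieces with
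$$
S^{-1}\leq|T|\leq S,\qquad|R|,|R'|\geq S^{-1}
$$
causes an error $O(S^{-\gamma})$. By Lemma~\ref{lem:smooth} the same is true for $KA'(t)$.

In the pieces that we keep, replace each symbol $\sigma$ of $A_h$, $w$ and $A'$ by $\chi(y/S')\chi(D_x/S')\sigma$. Here $\chi$ is a test function equal to one near zero, and $S'=S^{\mu+2}$. If $A'=1$ we leave it unchanged. This alters a local operator $A$ by $O([A]_{N+1}/S')$ in the norm $[\cdot]_N$. By \eqref{eq:piece}, the additional error is $O(S^{-1})$. Call the result $K_S$. Taking $p=2$ shows that $\|K_S\|\les1$.

It remains to check that $K_S$ is a block. If $A$ has a truncated symbol, then by \eqref{eq:kernel} the kernel of $A(t)$ is $O(|t|^{-d})$ and is supported where $|x-y|\les S'\la t\ra$. Furthermore,
$$
[\cD,A(t)]=\big(i[t^2H_0-\tfrac12|x-tD|^2,A]\big)(t)=t\,[x\cdot\nabla,A](t)-\tfrac i2[|x|^2,A](t).
$$
The last two commutators have the symbols
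$$
(x\cdot\nabla_x+y\cdot\nabla_y+\dim Z)\sigma\qquad\text{and}\qquad(2x\cdot y-|y|^2)\sigma .
$$
These are integrable and have the same support properties as $\sigma$, so the same kernel bounds apply. For the other factors, note that $t^2\partial_t+s^2\partial_s$ acts on functions of $h=t-s$ as $(t+s)h\partial_h$, and produces a factor $O(|t|+|s|)$ on the cut-offs in $t$ and $s$. Composing the kernels, we find that $K_S$ is an $S^C$-block. Its type is the sum of the types of $A_h$, $w$ and $A'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
Let $B=1-cK^*K$. After replacing $\Lambda$ by a power of itself, $B$ is the sum of $1-c$ and of $\Lambda$-blocks. We write $\preceq$ for an inequality that holds up to a factor $C(k\Lambda)^C$. By the form of $\Phi^*$, it suffices to show that
\begin{equation}\label{eq:atom}
\|\Phi B^kF\|_{\cL^1}\preceq\|f\|_1,\qquad F(t,x)=\frac Rt\psi_R(t)e^{-ir/t}f(x),
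\end{equation}
uniformly in $R$ and $r$. Splitting $f$, we may assume that it is supported in a small ball about a point $y$, on which $\big||x|^2-|y|^2\big|\leq|R|$.

If $|R|<1/(2\Lambda)$, every block annihilates $F$. Otherwise, $k$ blocks move the time support by at most $k\Lambda$ and keep it in $|t|\geq1/\Lambda$. In either case all functions generated from $F$ below are supported in
$$
I=\{t:\ |R|/\Lambda_1\leq|t|\leq\Lambda_1|R|\},\qquad\Lambda_1=8k\Lambda^2 .
$$
When estimating norms we may therefore compress all operators to $L^2(I\times X)$. For $Y=\{0\}$, $X^a$ or $X$, put
$$
\|F'\|_Y=|R|^{\frac12\dim Y}\int_{Y^\perp}\|F'(\cdot,\cdot+x')\|_{L^2(I\times Y)}\,dx' .
$$
In particular $\|\cdot\|_{\{0\}}$ is the norm of $L^1_xL^2_t$. The main step is the bound
\begin{equation}\label{eq:L1L2}
\|B^jF'\|_{\{0\}}\preceq\|F'\|_{\{0\}},\qquad0\leq j\leq k .
\end{equation}

To prove it, let
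$$
B_{\{0\}}=1-c,\qquad B_{X^a}=1-c(1+K_{X^a})^*(1+K_{X^a}),\qquad B_X=B .
$$
Each $B_Y$ is a contraction on $L^2$ and acts only in $(t,x^Y)$. It is therefore a contraction for $\|\cdot\|_Y$. The difference $B-B_Y$ is a sum of blocks of types $Y'\not\subset Y$.

Up to a factor $\preceq1$, such a block is dominated by convolution with $1_{[-\Lambda,\Lambda]}$ in $t$, followed by the average over a ball of radius $\Lambda\Lambda_1|R|$ in $Y'$. Apply Minkowski's inequality in $Y$, and Young's inequality $L^1*L^2\subset L^2$ in $(Y+Y')\cap Y^\perp$. This shows that the block maps $\|\cdot\|_Y$ to $\|\cdot\|_{Y+Y'}$ with norm $\preceq1$. Now use
$$
B^j=B_Y^j+\sum_{l=0}^{j-1}B^{j-1-l}(B-B_Y)B_Y^l,
$$
first with $Y=\{0\}$. In each term that contains a block of type $X^a$, use it again on the remaining power of $B$, with $Y=X^a$. This writes $B^j$ as a sum of $O(k^2)$ operators, each of which maps $\|\cdot\|_{\{0\}}$ to some $\|\cdot\|_Y$ with norm $\preceq1$.

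Since $\|\cdot\|_{\{0\}}$ is an $L^1$ norm in $x$, we may assume that $F'$ is supported in a cube of side $|R|$. Each of the resulting terms is then supported in a set of diameter $\preceq|R|$. On such a set $\|\cdot\|_{\{0\}}\preceq\|\cdot\|_Y$ by Cauchy--Schwarz. This proves \eqref{eq:L1L2}.

We return to \eqref{eq:atom}. Let $q(x)=r+\frac12(|x|^2-|y|^2)$ and $\cD_q=t^2\partial_t-iq$, which differs from $\cD$ by a constant. The terms containing $r$ cancel in $\cD_qF$, so
$$
\|F\|_{\{0\}}+|R|^{-1}\|\cD_qF\|_{\{0\}}\les|R|^{\frac12}\|f\|_1 .
$$
By the definition of a block, $[\cD,B]$ has norm $\preceq|R|$ for $\|\cdot\|_{\{0\}}$. Put $F_k=B^kF$. Then
$$
\cD_qF_k=B^k\cD_qF+\sum_{l=0}^{k-1}B^l[\cD,B]B^{k-1-l}F,
$$
and \eqref{eq:L1L2} gives
\begin{equation}\label{eq:Fk}
\|F_k\|_{\{0\}}+|R|^{-1}\|\cD_qF_k\|_{\{0\}}\preceq|R|^{\frac12}\|f\|_1 .
\end{equation}

For fixed $x$ and $R'$, the function $\Phi F_k(R',\cdot,x)$ is a translate of the Fourier transform, in $\tau=1/t$, of
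$$
\phi(\tau)=e^{iq(x)\tau}R't\,\psi_{R'}(t)F_k(t,x).
$$
Its $L^1$ norm is therefore $O(|R'|^{1/2}\|\phi\|_2+|R'|^{-1/2}\|\phi'\|_2)$. Since $\partial_\tau e^{iq\tau}=-e^{iq\tau}\cD_q$ as operators, we obtain
$$
|R'|^{-2}\int|\Phi F_k(R',r',x)|\,dr'\les|R'|^{-\frac12}\|F_k(\cdot,x)\|_{L^2_t}+|R'|^{-\frac32}\|\cD_qF_k(\cdot,x)\|_{L^2_t}.
$$
Integrate in $x$ and sum over those $R'$ for which the support of $\psi_{R'}$ meets $I$. Together with \eqref{eq:Fk}, this yields \eqref{eq:atom}.
\end{proof}

\end{document}
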